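# Regular unitary dilations of commuting semigroups via the fundamental theorem of calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dahya characterised the commuting families of $C_0$-semigroups that have a regular unitary dilation, in terms of polynomial bounds and of expectation-approximants. We give a short, self-contained proof. The hard implication follows from one identity, obtained by applying the fundamental theorem of calculus once in each variable. The identity also shows that complete dissipativity characterises regular dilatability for unbounded generators, which answers a question of Dahya. A final, independent section reproves Dahya's two theorems on weak unitary approximation without $C^*$-algebras and strengthens one of them.

## 1. The theorem

Let $H$ be a complex Hilbert space, with inner product linear in the first argument. Let $T_1,\dots,T_d$ be commuting $C_0$-semigroups on $H$ with generators $A_1,\dots,A_d$. Write $[d]=\{1,\dots,d\}$ and $\mathbb R_+=[0,\infty)$. Inequalities, minima and the parts $t^\pm$ of vectors in $\mathbb R^d$ are taken coordinatewise. Put
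$$
T(t)=T_1(t_1)\cdots T_d(t_d)\quad(t\in\mathbb R_+^d),\qquad F(t)=T(t^-)^*\,T(t^+)\quad(t\in\mathbb R^d).
$$
Then $T$ is strongly continuous, so $F$ is weakly continuous. A *regular unitary dilation* consists of a strongly continuous unitary representation $U$ of $\mathbb R^d$ on a Hilbert space $L$ and an isometry $r:H\to L$ such that $F(t)=r^*U(t)r$ for all $t\in\mathbb R^d$.

**Regular polynomials.** The regular evaluation of a Laurent polynomial $p(z)=\sum_{n\in\mathbb Z^d}c_nz^n$ at $(T_1(t_1),\dots,T_d(t_d))$ is
$$
p[t]=\sum_n c_nF(n_1t_1,\dots,n_dt_d).
$$
For $K\subseteq[d]$ let $p_K(z)=\prod_{i\in K}\big((1-z_i)+(1-z_i^{-1})\big)$ and $P_K(t)=p_K[t]$. Expanding the product gives
$$
\langle P_K(t)x,y\rangle=\sum_{C\subseteq K}\Big\langle \prod_{i\in C}(I-T_i(t_i))\,x,\ \prod_{i\in K\setminus C}(I-T_i(t_i))\,y\Big\rangle. \tag{1}
$$
In particular, $P_K(t)$ is self-adjoint.

**Dissipation forms.** Let $D$ be the space of all $x\in H$ with the following property: for each $C\subseteq[d]$, the product of the $A_i$, $i\in C$, is defined at $x$ in every order, and its value $A_Cx$ does not depend on the order. Here $A_\emptyset=I$. Put
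$$
q_K(x,y)=(-1)^{|K|}\sum_{C\subseteq K}\langle A_Cx,\,A_{K\setminus C}\,y\rangle\qquad(x,y\in D).
$$
Thus $q_\emptyset(x,x)=\|x\|^2$ and $q_{\{i\}}(x,x)=-2\operatorname{Re}\langle A_ix,x\rangle$.

**Expectation-approximants.** Suppose $T_i$ is contractive. For each $\alpha$ in a directed set $\Lambda_i$, let $(\mu^\alpha_{i,\tau})_{\tau\ge0}$ be a convolution semigroup of probability measures on $\mathbb R_+$, with $\mu^\alpha_{i,\tau}\to\mu^\alpha_{i,0}=\delta_0$ weakly as $\tau\downarrow0$. Assume that along $\Lambda_i$ the mean of $\mu^\alpha_{i,\tau}$ tends to $\tau$ and its variance tends to $0$, locally uniformly in $\tau$. The strong integrals
$$
T_i^{\alpha}(\tau)=\int_{\mathbb R_+}T_i(\sigma)\,d\mu^\alpha_{i,\tau}(\sigma)
$$
are then called a net of *expectation-approximants* for $T_i$.

The standard examples, due to Chung [2], come from $\mu_\tau=e^{-\lambda\tau}\sum_{n\ge0}\frac{(\lambda\tau)^n}{n!}\nu^{*n}$ with $\lambda\to\infty$. For these, $\int T_i\,d\mu_\tau=\exp\big(\lambda\tau(\int T_i\,d\nu-I)\big)$. The choice $\nu=\delta_{1/\lambda}$ gives the Hille approximants, and $d\nu=\lambda e^{-\lambda\sigma}d\sigma$ gives the Yosida approximants. Both have mean $\tau$, and the variances are $\tau/\lambda$ and $2\tau/\lambda$.

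**Theorem 1.** *For commuting $C_0$-semigroups $T_1,\dots,T_d$ on $H$, conditions* (a), (b), (c) *and* (e) *below are equivalent. If the $T_i$ are contractive, and any net of expectation-approximants is given for each of them, these conditions are also equivalent to* (d).

- **(a)** *The family has a regular unitary dilation.*
- **(b)** *$\|p[t]\|\le\sup_{z\in\mathbb T^d}|p(z)|$ for all Laurent polynomials $p$ and all $t\in\mathbb R_+^d$.*
- **(c)** *$P_K(t)\ge0$ for all $K\subseteq[d]$ and all $t\in\mathbb R_+^d$.*
- **(d)** *For every $\alpha\in\prod_i\Lambda_i$, the family $T_1^{\alpha_1},\dots,T_d^{\alpha_d}$ has a regular unitary dilation.*
- **(e)** *The generators are completely dissipative: $q_K(x,x)\ge0$ for all $K\subseteq[d]$ and all $x\in D$.*

### What was known

The equivalence of (a)–(d) is Dahya's main theorem [4, Theorem 1.5]. I know of no proof other than the one given there, which has four layers.

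1. Ptak [7, Theorem 3.2], extending Brehmer's discrete theorem [1], characterised (a) by the Brehmer inequalities (see the remark after §4).
2. Dahya [3] used Ptak's theorem and asymptotic expansions to prove that (a), (b) and (e) are equivalent when the generators are *bounded*. He also showed that (a) passes to strong limits.
3. In [4], condition (c) is transferred to the Hille or Yosida approximants, whose generators are bounded. These are dilated by step 2 and shown to converge strongly to $T$. This gives (c)⇒(a).
4. The result is applied a second time to reach general approximants.

For unbounded generators, (a)⇒(e) is observed in [4, Remark 3.5], and the converse is posed there as an open question.

### What is new

Identity (3) below proves (e)⇒(a) directly, for arbitrary generators, and so answers that question. It replaces the theorems of Brehmer and Ptak, the bounded-generator theorem, and the passage to the limit through approximating semigroups. Condition (d) is then handled in both directions by one scalar formula, with no convergence theorem for the approximants.

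The easy implications (a)⇒(b)⇒(c)⇒(e) and the averaging formula (5) follow [3, 4], and are proved again here. Beyond elementary integration and semigroup theory, the proof of Theorem 1 quotes only the spectral theorem for commuting unitaries.

The identity has classical antecedents. Dilating by way of positive definiteness is Sz.-Nagy's method [9, Chapter I], and a sum over subsets of $[d]$ already underlies the discrete Brehmer theory [1; 9, §I.9]. For $d=1$, identity (3) is the energy balance behind the Lax–Phillips picture of a dilation [6]. Shamovich and Vinnikov [8] use first-order energy balance in several variables to construct dilations, not necessarily regular, under additional hypotheses.

## 2. Two standard lemmas

The first lemma is the Naimark–Sz.-Nagy construction [9, Theorem I.7.1]. A function $\Phi:G\to B(H)$ on a group $G$ is *positive definite* if $\sum_{j,k}\langle\Phi(g_k^{-1}g_j)x_j,x_k\rangle\ge0$ for all finite families $g_j\in G$, $x_j\in H$.

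**Lemma 2.** *Let $\Phi$ be positive definite with $\Phi(e)=I$. Then $\Phi(g)=r^*U(g)r$ for a unitary representation $U$ and an isometry $r$. If $G$ is a topological group and $\operatorname{Re}\langle\Phi(g)x,x\rangle\to\|x\|^2$ as $g\to e$ for each $x\in H$, then $U$ can be taken strongly continuous.*

*Proof.* On finitely supported functions $f:G\to H$, the form
$$
[f,f']=\sum_{g,h}\langle\Phi(h^{-1}g)f(g),f'(h)\rangle
$$
is positive semidefinite and invariant under left translations. Divide by its null space and complete. The left translations become a unitary representation $U$.

Let $rx$ be the class of the function equal to $x$ at $e$ and to $0$ elsewhere. Then $\langle U(g)rx,ry\rangle=\langle\Phi(g)x,y\rangle$, so $r$ is an isometry and $\Phi=r^*U(\cdot)r$. Put $\ell_x(g)=\|U(g)rx-rx\|$, so that
$$
\ell_x(g)^2=2\|x\|^2-2\operatorname{Re}\langle\Phi(g)x,x\rangle. \tag{2}
$$
Under the continuity assumption, $\|(U(g)-I)U(h)rx\|=\ell_x(h^{-1}gh)\to0$ as $g\to e$. The vectors $U(h)rx$ span a dense subspace, so $U$ is strongly continuous. ∎

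The second lemma is the usual smoothing argument (compare [4, Appendix A]).

**Lemma 3.** *The space $D$ is dense in $H$. For $x\in D$ we have $T(t)x\in D$, $A_CT(t)x=T(t)A_Cx$, and*
$$
A_Cx=\lim_{h\downarrow0}\ \prod_{i\in C}\frac{T_i(h)-I}{h}\,x .
$$

*Proof.* A bounded operator that commutes with the semigroup $T_i$ preserves the domain of $A_i$ and commutes with $A_i$ there. This gives the assertions about $T(t)x$.

Put $J_i=h^{-1}\int_0^hT_i(\sigma)\,d\sigma$ and $\Delta_i=h^{-1}(T_i(h)-I)$. These operators commute with each other and with every $T(t)$, and $A_iJ_i=\Delta_i$ on all of $H$. Write $J_C$ and $\Delta_C$ for the products over $i\in C$. Applying the generators one at a time, in any order, gives
$$
A_CJ_{[d]}\,y=\Delta_CJ_{[d]\setminus C}\,y\quad(y\in H),\qquad \Delta_Cx=J_CA_Cx\quad(x\in D).
$$
In particular $J_{[d]}H\subseteq D$. Since $J_C\to I$ strongly as $h\downarrow0$, both density and the limit formula follow. ∎

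## 3. The identity

For $K\subseteq[d]$, consider the face
$$
E_K=\{s\in\mathbb R_+^d: s_i=0\text{ for }i\notin K\}
$$
of the orthant, with $|K|$-dimensional Lebesgue measure. The face $E_\emptyset=\{0\}$ has mass one.

**Proposition 4.** *Let $a_1,\dots,a_n\in\mathbb R_+^d$ and $x_1,\dots,x_n\in D$. For $s\in\mathbb R_+^d$ put*
$$
u(s)=\sum_{j:\ s\le a_j}T(a_j-s)\,x_j\in D .
$$
*Then*
$$
\sum_{j,k}\langle F(a_j-a_k)x_j,x_k\rangle=\sum_{K\subseteq[d]}\int_{E_K}q_K\big(u(s),u(s)\big)\,ds. \tag{3}
$$

*Proof.* Fix $j,k$ and let $m=\min(a_j,a_k)$. For $s\le m$ put
$$
f(s)=\langle T(a_j-s)x_j,\ T(a_k-s)x_k\rangle .
$$
Since $a_j-m=(a_j-a_k)^+$ and $a_k-m=(a_j-a_k)^-$, we have
$$
f(m)=\langle F(a_j-a_k)x_j,x_k\rangle.
$$

For $x\in D$ and $i\notin C$, the derivative of $T(a-s)A_Cx$ with respect to $s_i$ is $-T(a-s)A_{C\cup\{i\}}x$. Write $\partial_K=\prod_{i\in K}\partial/\partial s_i$. By the product rule and Lemma 3, $\partial_Kf$ exists, is continuous, and equals
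$$
\partial_Kf(s)=q_K\big(T(a_j-s)x_j,\ T(a_k-s)x_k\big).
$$

Apply $\varphi(m_i)=\varphi(0)+\int_0^{m_i}\varphi'$ once in each of the $d$ variables. This gives
$$
f(m)=\sum_{K\subseteq[d]}\ \int_{\{s\in E_K:\ s\le m\}}\partial_Kf(s)\,ds. \tag{4}
$$
The condition $s\le m$ says exactly that $s\le a_j$ and $s\le a_k$. Summing (4) over $j,k$ therefore gives (3). ∎

## 4. Proof of Theorem 1

**(a)⇒(b).** Let $e_1,\dots,e_d$ be the standard basis of $\mathbb R^d$. The operators $V_i=U(t_ie_i)$ are commuting unitaries, and $p[t]=r^*p(V_1,\dots,V_d)\,r$. The spectral theorem gives the bound.

**(b)⇒(c).** On $\mathbb T^d$ we have $0\le p_K\le4^d$. Applying (b) to $1-4^{-d}p_K$ gives $\|I-4^{-d}P_K(t)\|\le1$. Since $P_K(t)$ is self-adjoint, it is positive.

**(c)⇒(e).** For $x\in D$, formula (1) and Lemma 3 give
$$
q_K(x,x)=\lim_{h\downarrow0}h^{-|K|}\langle P_K(h,\dots,h)x,x\rangle\ge0 .
$$

**(e)⇒(a).** By (3), the sum $\sum_{j,k}\langle F(a_j-a_k)x_j,x_k\rangle$ is nonnegative for $a_j\in\mathbb R_+^d$ and $x_j\in D$. It is unchanged by a common translation of the $a_j$, and it is continuous in the $x_j$. Hence it is nonnegative for all $a_j\in\mathbb R^d$ and $x_j\in H$. So $F$ is positive definite. It is also weakly continuous with $F(0)=I$, and Lemma 2 gives (a).

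**(c)⇔(d).** Now let the $T_i$ be contractive, and fix $\alpha\in\prod_i\Lambda_i$. The operators $T_i^{\alpha_i}(\tau)$ are contractions. By Fubini's theorem they commute and satisfy the semigroup law. Moreover,
$$
\|T_i^{\alpha_i}(\tau)x-x\|\le\int\|T_i(\sigma)x-x\|\,d\mu^{\alpha_i}_{i,\tau}(\sigma)\longrightarrow0\qquad(\tau\downarrow0),
$$
because the integrand is bounded, continuous and zero at $\sigma=0$.

Thus the $T_i^{\alpha_i}$ are commuting $C_0$-semigroups, and the equivalence (a)⇔(c) applies to them. If $P_K^\alpha(t)$ denotes their operators (1), then (d) says precisely that $P^\alpha_K(t)\ge0$ for all $\alpha$, $K$ and $t$.

Let $\mu_t^\alpha=\bigotimes_i\mu^{\alpha_i}_{i,t_i}$. Each index $i$ occurs at most once in each summand of (1), so Fubini's theorem gives
$$
\langle P_K^\alpha(t)x,x\rangle=\int_{\mathbb R_+^d}\langle P_K(s)x,x\rangle\,d\mu_t^\alpha(s). \tag{5}
$$
This proves (c)⇒(d).

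Conversely, the assumptions on means and variances give $\int|s-t|^2\,d\mu^\alpha_t(s)\to0$ along the product directed set. By Chebyshev's inequality, the mass of $\mu_t^\alpha$ outside any neighbourhood of $t$ tends to $0$. The integrand in (5) is bounded and continuous, so $\langle P_K^\alpha(t)x,x\rangle\to\langle P_K(t)x,x\rangle$. This proves (d)⇒(c) and completes the proof. ∎

**Remark.** The Brehmer criterion, on which the earlier proof rests, is now a by-product. Let $t_C$ be $t$ with the coordinates outside $C$ set to zero. For $x\in D$, integrating $(-1)^{|K|}\partial_K\|T(s)x\|^2=q_K(T(s)x,T(s)x)$ gives
$$
\sum_{C\subseteq K}(-1)^{|C|}\|T(t_C)x\|^2=\int_{\{s\in E_K:\ s\le t\}}q_K\big(T(s)x,T(s)x\big)\,ds .
$$
The Brehmer inequalities say that the left side is nonnegative for all $K$ and all $x\in H$. They follow from (e) and the density of $D$. Conversely, they imply (e): take $t=(h,\dots,h)$, divide by $h^{|K|}$ and let $h\downarrow0$.

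## 5. The unitary approximation theorems

The second part of [4] proves two further results, Theorems 1.18 and 1.19. Their proofs use group $C^*$-algebras, two functional calculi, and the extension and dilation theorems for completely bounded and completely positive maps. Here we deduce both from Lemma 2.

Let $M$ be a submonoid of a topological group $G$, and let $T:M\to B(H)$ be a strongly continuous homomorphism with $T(e)=I$. We define a set $S\subseteq G$ and a function $\Psi:S\to B(H)$ in each of the two settings of [4].

- **(I)** The group $G$ is locally compact, $M$ is closed, and $M\cap V$ has positive Haar measure for every open neighbourhood $V$ of $e$. Put $S=M$ and $\Psi=T$.
- **(II)** A continuous idempotent map $g\mapsto g^+$ from $G$ to $M$ is given, with $e^+=e$ and $g=(g^-)^{-1}g^+$, where $g^-=(g^{-1})^+$. Put $S=G$ and $\Psi(g)=T(g^-)^*T(g^+)$.

In both settings $\Psi$ is weakly continuous and $\Psi(e)=I$. A *dilation* is a strongly continuous unitary representation $U$ of $G$, together with an isometry $r$, such that $\Psi=r^*U(\cdot)r$ on $S$.

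Let $(U_\alpha)$ be a net of strongly continuous unitary representations of $G$ on $H$ itself. It is a *pointwise approximation* if $\langle U_\alpha(g)x,y\rangle\to\langle\Psi(g)x,y\rangle$ for all $g\in S$ and $x,y\in H$. It is *uniform* if, for each $x,y$, the convergence is uniform on compact subsets of $S$. It is *exact* if, for each $x,y$, equality holds on all of $S$ for all sufficiently large $\alpha$.

In setting (I) these are the unitary dilations and weak unitary approximations of [4]. In setting (II) they are the regular ones, because $U_\alpha(g^-)^*U_\alpha(g^+)=U_\alpha(g)$.

**Theorem 5.** *In either setting, if there is a pointwise approximation, then there is a dilation. Suppose also that $H$ is infinite-dimensional and that $G$ has a dense subset of cardinality at most $\dim H$. Then the existence of a dilation, of an exact approximation, of a uniform approximation and of a pointwise approximation are all equivalent.*

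In setting (I), [4] obtains the dilation only from a uniform approximation.

*Proof.* Exact approximations are uniform, and uniform ones are pointwise.

Suppose $(U_\alpha)$ is a pointwise approximation. The unit ball of $B(H)$ is compact in the weak operator topology. By Tychonoff's theorem, a subnet of $(U_\alpha)$ converges weakly at every point of $G$ to a function $\Phi$. This function is positive definite, since each $U_\alpha$ is, and it equals $\Psi$ on $S$. Take $U$, $r$ and $\ell_x$ from the proof of Lemma 2. It remains to show that $\ell_x(g)\to0$ as $g\to e$.

Let $\varepsilon>0$. By (2), there is an open neighbourhood $V$ of $e$ such that $\ell_x<\varepsilon$ on $W=S\cap V$. The triangle inequality gives $\ell_x(gh^{-1})\le\ell_x(g)+\ell_x(h)$, so $\ell_x<2\varepsilon$ on $WW^{-1}$.

In setting (II), $WW^{-1}$ is clearly a neighbourhood of $e$. In setting (I) the same holds by the Steinhaus–Weil argument. Shrink $V$ so that $0<\lambda(W)<\infty$, where $\lambda$ is left Haar measure. By continuity of translation in $L^2(G)$, we have $\lambda(gW\cap W)>0$ for $g$ near $e$, and every such $g$ lies in $WW^{-1}$. Thus $U$ is strongly continuous, and $(U,r)$ is a dilation.

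For the converse we use the construction of [4, §5], which follows Król [5]. Given a dilation, restrict $U$ to the closed span $L$ of $U(G)rH$. This space is the closed span of the vectors $U(g)rb$, with $g$ in the given dense set and $b$ in an orthonormal basis of $H$. Hence $\dim L=\dim H$.

Since this dimension is infinite, for each finite-dimensional subspace $N\subseteq H$ the isometry $r|_N$ extends to a unitary $w_N:H\to L$. Put $U_N=w_N^*U(\cdot)w_N$. Then
$$
\langle U_N(g)x,y\rangle=\langle U(g)rx,ry\rangle=\langle\Psi(g)x,y\rangle\qquad(x,y\in N,\ g\in S).
$$
So the net $(U_N)$, directed by inclusion, is an exact approximation. ∎

**Remark.** The statement of [4, Theorem 1.18] does not explicitly require $\dim H=\infty$, but its proof uses this, and it cannot be dropped. Let $G$ be the symmetric group on three letters and let $M$ be generated by a 3-cycle $c$. Take $H=\mathbb C^6$ and $T(c)=e^{2\pi i/3}I$. The induced representation is a dilation. However, $c$ is conjugate to $c^{-1}$, so every unitary representation of $G$ on $H$ has real trace at $c$. Such representations cannot approximate $T$.
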